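\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,dsfont}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\1{\mathds{1}}
\def\Om{\Omega}
\def\lam{\lambda}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\hat{\widehat}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\Lim}{Lim}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title{Gabor orthogonal bases with log-concave windows on convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a log-concave function whose support is a convex polytope $\Om\subset\R^d$. We prove that some family of time-frequency shifts of $g$ is an orthogonal basis in $L^2(\R^d)$ if and only if $g$ is constant on $\Om$ and $\Om$ tiles the space by translations. No structure is assumed on the set of shifts. This confirms, for such windows, a Fuglede-type conjecture which goes back to Liu and Wang.

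The proof is based on a sharp inequality of Balian--Low type, which bounds the norm of a window in terms of its values on the facets of $\Om$. The results remain true for a factor of a tensor product window whose other factor is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fuglede \cite{Fug74} conjectured that a set $\Om\subset\R^d$ is \emph{spectral}, meaning that $L^2(\Om)$ has an orthogonal basis of exponentials, precisely when it tiles by translations. The conjecture fails for general sets. Greenfeld and Lev \cite{GL17} proved it for convex polytopes in $\R^3$, and Lev and Matolcsi \cite{LM22} for all convex bodies.

The two properties in the conjecture meet in the theory of Gabor bases. For $\lam=(t,\xi)\in\R^d\times\R^d$ put
\[
\pi(\lam)g(x)=e^{2\pi i\dpr{\xi}{x}}g(x-t).
\]
We say that a \emph{window} $g\in L^2(\R^d)$ \emph{generates an orthogonal Gabor basis} if $\{\pi(\lam)g\}_{\lam\in\Lambda}$ is an orthogonal basis in $L^2(\R^d)$ for some $\Lambda\subset\R^{2d}$. The indicator function of a spectral tile is such a window: take $\Lambda$ to be the product of a tiling set and a spectrum.

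\subsection{}
Liu and Wang \cite{LW03} conjectured a converse: if a compactly supported window generates such a basis along a product set, then it has constant modulus on its support, and the support is a spectral tile. Dutkay and Lai \cite{DL14} proved this for non-negative windows.

For a general set $\Lambda$ the supports of the basis elements may partially overlap, and the problem no longer splits into a tiling problem and a spectral one. Gabardo, Lai and Wang \cite{GLW15} studied the bases generated by the cube, and found ones with overlaps. Iosevich and Mayeli \cite{IM18} excluded the indicators of symmetric convex bodies with a smooth, positively curved boundary when $d\not\equiv1\pmod 4$. Chung and Lai \cite{CL18} excluded the indicators of non-symmetric convex polytopes. See also \cite{LaM19} for lattices, and \cite{DPL22} for dimension one.

\subsection{}
We consider windows which are not assumed to be indicator functions, together with arbitrary sets $\Lambda$. Our main result is the following:

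\begin{thm}\label{thmA}
Let $\Om$ be a convex polytope in $\R^d$, and let $g\ge0$ be a log-concave function which is positive in the interior of $\Om$ and zero outside $\Om$. Then $g$ generates an orthogonal Gabor basis if and only if $g$ is constant a.e.\ on $\Om$ and $\Om$ tiles by translations.
\end{thm}

The ``if'' part is known, since a convex tile admits a lattice tiling and the dual lattice is a spectrum.

\subsection{}
The first step is an inequality which needs neither positivity nor concavity. Let $U$ be a set of unit vectors containing exactly one of $\pm u$ for each facet normal $u$ of $\Om$. Let $w(u)$ be the width of $\Om$ in the direction $u$. For a function $g$ on $\Om$, let $m(u)$ be the integral of $|g|^2$ over the facet with outer normal $u$, and let $m(u)=0$ if there is no such facet.

\begin{thm}\label{thmB}
Let $\Om\subset\R^d$ be a convex polytope, and let $g$ be a bounded complex function which belongs to $W^{1,1}(\operatorname{int}\Om)$ and vanishes outside $\Om$. If $g$ generates an orthogonal Gabor basis, then
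\begin{equation}\label{eqB}
d\int_\Om|g|^2\le\sum_{u\in U}w(u)\min\{m(u),m(-u)\}.
\end{equation}
\end{thm}

The boundary values are understood as traces. Thus a window must have large jumps on opposite facets of its support. The inequality is sharp: equality holds for the indicator of every convex tile.

\subsection{}
The spectrality of products with a convex factor was studied in \cite{GL20}. Our method gives a result of this kind for Gabor bases.

\begin{thm}\label{thmC}
Theorem \ref{thmB} and the ``only if'' part of Theorem \ref{thmA} remain true if one merely assumes that $g(x)h(y)$ generates an orthogonal Gabor basis in $L^2(\R^{d+k})$ for some $h\in L^2(\R^k)$.
\end{thm}

We prove the three theorems together, allowing $k=0$.

\subsection{}
Following \cite{LM22}, we work with the autocorrelation measure of $\Lambda$. We compute its first moment against a slightly translated window. The resulting identity may be viewed as a finite-difference form of the commutator relation in Battle's proof of the Balian--Low theorem \cite{Bat88}. It leads to \eqref{eqB}, and for a log-concave window it forces equality there. The case of equality restricts the overlaps at high frequencies normal to a facet. The use of such frequencies goes back to \cite{KP02,GL17}.

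The assumption that the support is a polytope is used in an essential way. We do not obtain the Gabor analogue of the Lev--Matolcsi theorem for general convex bodies; see Section \ref{secOpen}.

\subsection{}
Section \ref{secPre} contains background, and Section \ref{secAuto} the first moment identity. Theorem \ref{thmB} is proved in Section \ref{secIneq}. In Section \ref{secConst} we deduce that a log-concave window is constant. Sections \ref{secLayer}--\ref{secBelt} show that its support tiles.

\section{Preliminaries}\label{secPre}

\subsection{Notation}
We write $e(s)=e^{2\pi is}$, $\hat f(\xi)=\int f(x)e(-\dpr{\xi}{x})dx$, $T_af(x)=f(x-a)$ and $\check f(x)=f(-x)$. The function
\[
V(f,h)(\lam)=\dpr{f}{\pi(\lam)h},\qquad\lam=(t,\xi),
\]
is continuous, and for fixed $t$ it is the Fourier transform of $f\cdot\ol{T_th}$. We have
\begin{gather}
V(T_af,T_ah)(\lam)=e(-\dpr{a}{\xi})V(f,h)(\lam),\label{eqT}\\
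V(\check f,\check h)(\lam)=V(f,h)(-\lam)=e(-\dpr{t}{\xi})\ol{V(h,f)(\lam)}.\label{eqR}
\end{gather}
The product $V(f,f)\ol{V(h,h)}$ is a positive definite function, being a diagonal matrix coefficient of the unitary representation $\pi\otimes\ol\pi$.

All measures below are positive. A measure is \emph{translation-bounded} if the masses of the unit balls are bounded. It is \emph{positive definite} if every continuous, compactly supported, positive definite function has a non-negative integral.

We fix a free ultrafilter on the sequence $\delta=1,\frac12,\frac13,\dots$ and denote the corresponding limit by $\Lim$. Every uniformly translation-bounded family of measures has a vague $\Lim$. The symbols $O$ and $o$ have their ordinary meaning.

\subsection{Convex polytopes}
We use three classical results; see \cite{Sch14} for the first two.

A convex polytope is centrally symmetric if each facet has a parallel facet of the same area (Minkowski's theorem).

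Let $\Sigma\subset\R^n$ be a convex polytope with support function $h_\Sigma$, facets $G$ and outer unit normals $v_G$. Minkowski's first inequality, applied to $\Sigma$ and $-\Sigma$, states that
\begin{equation}\label{eqMink}
\sum_G|G|\,h_\Sigma(-v_G)\ge n|\Sigma|=\sum_G|G|\,h_\Sigma(v_G),
\end{equation}
with equality only if $\Sigma$ is centrally symmetric.

Finally, by the Venkov--McMullen theorem \cite{Ven54,McM80}, a convex polytope tiles by translations if and only if it is centrally symmetric, its facets are centrally symmetric, and each belt has $4$ or $6$ facets. In that case it tiles along a lattice. Given the two symmetry conditions, the belt condition says that the projection along any $(d-2)$-dimensional face is a polygon with $4$ or $6$ sides.

\subsection{Fourier transforms of polytopes}
A \emph{step function} is a finite linear combination of indicators of convex polytopes. A family of step functions on $\R^n$ will be called \emph{polyhedral} if the number of terms and the coefficients are bounded, the polytopes lie in a fixed ball, and their facet normals lie in a fixed finite set. The family may depend on $\delta$ and on other parameters. It is \emph{$u$-thin} if each of its polytopes lies in a slab of width $O(\delta)$ perpendicular to $u$. It is \emph{negligible} if each has volume $O(\delta^2)$.

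For a convex polytope $P$ with facets $G$, the divergence theorem gives
\begin{equation}\label{eqDiv}
-2\pi i\xi\,\hat\1_P(\xi)=\sum_Gv_G\,\hat\sigma_G(\xi),
\end{equation}
where $\sigma_G$ is the surface measure on $G$. By induction on the dimension (compare \cite{BCT97}), a polyhedral family satisfies $|\hat f|\le C\Phi$, where $\Phi$ is a finite sum of functions
\[
(1+|\xi|)^{-1}\prod_{j=2}^n(1+|\dpr{\xi}{b_j}|)^{-1}
\]
with orthonormal bases $(b_j)$. By slicing, a $u$-thin family also satisfies $|\hat f|\le C\delta\Phi_u$, where $\Phi_u$ is a function of the same kind on $u^\perp$, extended to be constant along $u$.

These majorants change by a bounded factor on each unit ball. Hence their integrals against translation-bounded measures are controlled by Lebesgue integrals. We have $\Phi\in L^p$ for all $p>1$, and for $R\ge1$ and non-parallel $u,v$,
\begin{equation}\label{eqPhi}
\int_{|\xi|>R}\Phi^2\le C/R,\qquad\int_{|\xi|<R}\Phi_u\Phi_v\le CR^{1/4}.
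\end{equation}
For the first estimate, integrate first in the direction $b_1$. For the second, choose linear coordinates $(p,q,y)$ in which $\Phi_u$ depends on $(q,y)$ and $\Phi_v$ on $(p,y)$. H\"older's inequality gives
\[
\int_{|q|<CR}\Phi_u\,dq\le CR^{1/8}\|\Phi_u(\cdot,y)\|_{8/7}.
\]
The last norm, as a function of $y$, is bounded and in $L^{8/7}$, hence in $L^2$. Treat $\Phi_v$ likewise and apply the Cauchy--Schwarz inequality.

Given a translation-bounded measure $\mu$ on $\R^{2n}$, put
\[
B(f_1,f_2;f_3,f_4)=\int V(f_1,f_2)\ol{V(f_3,f_4)}\,d\mu,\qquad Q(f_1,f_2)=B(f_1,f_2;f_1,f_2).
\]

\begin{lem}\label{lemLoc}
Let $f_1,\dots,f_4$ be polyhedral.
\begin{enumerate}
\item If $f_1$ or $f_2$ is thin, then $Q(f_1,f_2)=O(\delta)$.
\item If one $f_j$ is negligible, or if two of them are thin in non-parallel directions, then $B(f_1,f_2;f_3,f_4)=o(\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
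Only bounded $t$ occur, and $f_1\ol{T_tf_2}$ is polyhedral. For (1), use the bound $\delta\Phi_u$ when $|\xi|\le1/\delta$ and the bound $\Phi$ elsewhere.

For (2), note that
\begin{equation}\label{eqErr}
\int\min(\delta^2,\Phi)\,\Phi\le\delta^{3/2}\int\Phi^{5/4}=o(\delta).
\end{equation}
This covers a negligible function, and also two thin functions in the same pair. If they lie in different pairs, split the integral at $|\xi|=\delta^{-2}$ and use \eqref{eqPhi} to get $O(\delta^{3/2})$.
\end{proof}

\section{The autocorrelation measure}\label{secAuto}

From now on $g$ is compactly supported, $\|g\|=\|h\|=1$, and $H=g\otimes h$ generates an orthonormal basis along $\Lambda$. This assumption is preserved by affine changes of the variable $x$.

\begin{lem}\label{lemGamma}
There is an even, translation-bounded, positive definite measure $\gamma$ on $\R^{2d}$ such that $V(g,g)=0$ on $\operatorname{supp}\gamma\setminus\{0\}$, and
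\begin{equation}\label{eqPar}
\int|V(f,g)|^2d\gamma=\|f\|^2,\qquad f\in L^2(\R^d).
\end{equation}
\end{lem}

\begin{proof}
Write $\lam=(\lam_1,\lam_2)\in\R^{2d}\times\R^{2k}$. By orthogonality $\Lambda$ is uniformly discrete, so it has polynomial growth. Hence there are radii $R_j\to\infty$ such that a proportion $1-o(1)$ of the points of $\Lambda_j=\Lambda\cap\{|\lam|\le R_j\}$ satisfy $|\lam|\le R_j-j$. Define
\[
\gamma_j=\frac1{\#\Lambda_j}\sum_{\lam,\lam'\in\Lambda_j}|V(h,h)(\lam_2-\lam_2')|^2\,\delta_{\lam_1-\lam_1'}.
\]
These measures are even and positive definite. By orthogonality, $V(g,g)$ vanishes at their non-zero atoms.

For $F\in L^2(\R^{d+k})$ and any $\lam'$, Parseval's equality gives
\begin{equation}\label{eqPar0}
\sum_{\lam\in\Lambda}|V(F,H)(\lam-\lam')|^2=\|F\|^2.
\end{equation}
Taking $F=f\otimes h$ we get $\int|V(f,g)|^2d\gamma_j\le\|f\|^2$. When applied to the time-frequency shifts of $g$, this shows that the $\gamma_j$ are uniformly translation-bounded. Let $\gamma$ be a vague limit of a subsequence. It remains to prove the lower bound in \eqref{eqPar}.

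The part of \eqref{eqPar0} with $|\lam-\lam'|>r$ tends to zero as $r\to\infty$, uniformly in $\lam'$. For a Schwartz function $F$, this holds because the suprema of $|V(F,H)|$ over the unit lattice cubes are square-summable \cite[Theorem 12.2.1]{Gro01}. The general case follows by approximation, using \eqref{eqPar0}. By the choice of $R_j$, for every $\varepsilon>0$ there is therefore a closed ball on which the integral of $|V(f,g)|^2$ against $\gamma_j$ exceeds $\|f\|^2-\varepsilon$ for all large $j$. This passes to the limit.
\end{proof}

The following identity is the basis of our approach.

\begin{lem}\label{lemMoment}
For every $a\in\R^d$,
\begin{equation}\label{eqMoment}
\int t\,|V(T_ag-g,g)(t,\xi)|^2\,d\gamma(t,\xi)=a.
\end{equation}
\end{lem}

\begin{proof}
Since $t\,V(g,g)$ vanishes on the support of $\gamma$, we may replace $T_ag-g$ by $f=T_ag$. From $t_j=x_j-(x_j-t_j)$ we obtain
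\[
t_jV(f,g)=V(x_jf,g)-V(f,x_jg).
\]
Multiply by $\ol{V(f,g)}$ and integrate. By the polarized form of \eqref{eqPar}, the first term gives $\int x_j|f|^2$. By \eqref{eqR} and the evenness of $\gamma$, the second gives the complex conjugate of $\int V(x_jg,f)\ol{V(g,f)}\,d\gamma$. By \eqref{eqT}, equality \eqref{eqPar} also holds for the window $f$, so this integral equals $\int x_j|g|^2$. The difference of the two terms is $a_j$.
\end{proof}

\section{The boundary inequality}\label{secIneq}

In this section $g$ is as in Theorem \ref{thmB}.

\subsection{}
Fix $u\in U$ and write $x=y+ru$ with $y\in u^\perp$. Let $[b,b+w]$ be the range of $r$ on $\Om$. Let $g_+(y)$ and $g_-(y)$ be the traces of $g$ on the facets with outer normals $u$ and $-u$, taken to be zero off these facets. Put $\chi_s=\1_{(0,s)}$ for $s\ge0$ and $\chi_s=-\1_{(s,0)}$ for $s<0$, and define
\[
J_{u,s}(x)=g_+(y)\chi_s(r-b-w)-g_-(y)\chi_s(r-b).
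\]
Then
\begin{equation}\label{eqJump}
\Big\|T_ag-g-\sum_{u\in U}J_{u,\dpr{u}{a}}\Big\|^2=o(|a|),\qquad a\to0.
\end{equation}
This is clear if $g\in C^1(\Om)$. In general, approximate $g$ in $W^{1,1}$ by uniformly bounded functions in $C^1(\Om)$. By the trace theorem the remainder $q$, extended by zero, has a small $BV$ norm and small traces. Moreover $\|T_aq-q\|_2^2\le C\|T_aq-q\|_1\le C|a|\,\|q\|_{BV}$. This proves \eqref{eqJump}.

Let $Z_u(N)$ be the tube of radius $N$ around the line $\R u$, and let $Z(N)$ be the union of these tubes over $u\in U$. The squared norm of $\hat J_{u,s}$ outside $Z_u(N)$ is at most $\varepsilon_N|s|$, where $\varepsilon_N\to0$. The average of $|e(\dpr{a}{\xi})-1|^2$ over $|a|\le1/R$ is bounded below for $|\xi|\ge R$. Hence \eqref{eqJump} implies
\begin{equation}\label{eqTube}
\int_{|\xi|\ge R}|\hat g|^2\le\frac CR,\qquad
\lim_{N\to\infty}\limsup_{R\to\infty}\;R\int_{|\xi|\ge R,\ \xi\notin Z(N)}|\hat g|^2=0.
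\end{equation}

\begin{lem}\label{lemCone}
Let $\Gamma$ be an open cone containing $\pm u$. For each fixed $s$,
\[
\int_{\xi\notin\Gamma}|V(J_{u,\delta s},g)|^2d\gamma=o(\delta).
\]
\end{lem}

\begin{proof}
Only bounded $t$ contribute, and we restrict all integrals to such $t$. It is enough to treat $f(x)=\varphi(y)\psi((r-r_0)/\delta)$ with $\varphi,\psi\in L^2$. By \eqref{eqPar} and approximation, we may assume that $\hat\varphi$ and $\hat\psi$ are bounded and compactly supported, and that $\hat\psi$ vanishes near zero. Then $|\hat f|\le C\delta\1_E$, where
\[
E=\{\zeta\in Z_u(N_0):c\le\delta|\zeta|\le C\}.
\]
There is $\eta>0$ such that, for small $\delta$, the distance from $E$ to the complement of $\Gamma$ is at least $\eta/\delta$. So Plancherel's theorem gives a bound which does not depend on $t$:
\[
|V(f,g)(t,\xi)|\le C\delta\,(\1_E*p)(\xi)\quad(\xi\notin\Gamma),\qquad p(\zeta)=|\hat g(-\zeta)|\,\1_{\{|\zeta|\ge\eta/\delta\}}.
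\]
Let $\varepsilon>0$. By \eqref{eqTube} there is $N$ such that, for small $\delta$, we have $p=p_0+\sum_{v\in U}p_v$ with non-negative terms, where $\|p_0\|^2\le\varepsilon\delta$, $\|p_v\|^2\le C\delta$, and $p_v$ is supported in $Z_v(N)$.

Let $E'$ be the $1$-neighborhood of $E$, and put $P_v=\delta\1_{E'}*p_v$. Note that $|E'|=O(1/\delta)$. Since $\gamma$ is translation-bounded, it suffices to estimate the Lebesgue integrals of $P_0^2$ and $P_v^2$ over the $1$-neighborhood of the complement of $\Gamma$.

Young's inequality gives $\|P_0\|^2\le C\varepsilon\delta$. If $v\ne u$, then $E'$ meets each translate of $Z_v(N)$ in measure at most $C_N$. Hence $P_v^2\le C_N\delta^2\,\1_{E'}*p_v^2$, and $\|P_v\|^2\le C_N\delta^2$. Finally, $P_u$ is $O(\delta)$ by the Cauchy--Schwarz inequality. It is supported in a fixed tube around $\R u$, which meets the region of integration in a bounded set. So it contributes $O(\delta^2)$.
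\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Define
\[
n_u(s)=\Lim\delta^{-1}\int t\,|V(J_{u,\delta s},g)|^2d\gamma\in\R^d.
\]
By \eqref{eqPar} we have $|n_u(s)|\le C|s|$. Substitute \eqref{eqJump} into \eqref{eqMoment}, with $\delta a$ in place of $a$. The mixed terms are $o(\delta)$, by Lemma \ref{lemCone} applied with disjoint cones. Therefore
\[
\sum_{u\in U}n_u(\dpr{u}{a})=a,\qquad a\in\R^d.
\]

It follows that each $n_u$ is linear. Indeed, for each $v\ne u$ take a finite difference in $a$ along a vector perpendicular to $v$, and then take two more differences along $u$. We find that all differences of $n_u$ of order $\#U+1$, with arbitrary steps, vanish. By Fr\'echet's theorem a locally bounded function with this property is a polynomial, and the bound $C|s|$ makes it linear. So $n_u(s)=s\,p_u$ for some vectors $p_u$, and taking the trace gives
\begin{equation}\label{eqTrace}
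\sum_{u\in U}\dpr{u}{p_u}=d.
\end{equation}

Let $O_\delta(x)=g_+(y)\chi_\delta(r-b-w)$ be the first term of $J_{u,\delta}$. It lies just outside the upper facet, so $V(O_\delta,g)$ vanishes unless $0<\dpr{u}{t}<w+\delta$. The second term of $J_{u,\delta}$ lies just inside the lower facet, and contributes only when $\dpr{u}{t}<\delta$. Hence
\begin{equation}\label{eqUpper}
\dpr{u}{p_u}\le\Lim\delta^{-1}\int\dpr{u}{t}\,|V(O_\delta,g)|^2d\gamma\le w(u)\,m(u),
\end{equation}
where we used \eqref{eqPar} and $\|O_\delta\|^2=\delta\,m(u)$. The same argument with $s=-1$ gives $\dpr{u}{p_u}\le w(u)\,m(-u)$. Together with \eqref{eqTrace}, this proves \eqref{eqB}. \qed

\section{Log-concave windows are constant}\label{secConst}

\subsection{}
A window as in Theorem \ref{thmA} is bounded, and is locally Lipschitz in the interior of $\Om$. Its superlevel sets are convex subsets of $\Om$, so their perimeters are bounded. By the coarea formula it belongs to $W^{1,1}(\operatorname{int}\Om)$. Thus the next result applies to it.

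\begin{thm}\label{thmConst}
Under the assumptions of Theorem \ref{thmB}, suppose that $|g|$ is log-concave and positive in the interior of $\Om$. Then $|g|$ is constant there, and $\Om$ is centrally symmetric.
\end{thm}

\begin{proof}
Let $x_0\in\Om$. The distances from $x_0$ to the two supporting hyperplanes perpendicular to $u$ add up to $w(u)$. So \eqref{eqB} and the divergence theorem give
\begin{equation}\label{eqChain}
\begin{split}
d\int_\Om|g|^2&\le\sum_{u\in U}w(u)\min\{m(u),m(-u)\}\le\int_{\partial\Om}|g|^2\dpr{x-x_0}{\nu}\,d\sigma\\
&=d\int_\Om|g|^2+\int_\Om\dpr{x-x_0}{\nabla|g|^2},
\end{split}
\end{equation}
where $\nu$ is the outer unit normal.

Choose $x_0$ to be a maximum point of the upper semicontinuous version of $|g|$. Then the last integrand is non-positive, so it vanishes a.e. Hence $|g|$ is constant on each open segment joining $x_0$ to an interior point. An upper semicontinuous log-concave function is continuous on such a segment up to $x_0$, so the constant is $|g(x_0)|$.

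Now apply \eqref{eqChain} with an interior point $x_0$. Equality holds throughout, which forces $m(u)=m(-u)$ for every $u$. By Minkowski's theorem, $\Om$ is centrally symmetric.
\end{proof}

\subsection{}
To complete the proofs of Theorems \ref{thmA} and \ref{thmC}, we must show that $\Om$ tiles when $g=|\Om|^{-1/2}\1_\Om$. We may assume $d\ge2$. We divide $\gamma$ by $|\Om|$, so that \eqref{eqPar} holds with the window $\1_\Om$.

Let $F$ be any facet. Choose the coordinates, before constructing $\gamma$, so that
\[
\Om=-\Om,\qquad F=\{\tfrac12\}\times\Sigma,\qquad\Sigma\subset\R^{d-1}.
\]
Since equality holds in \eqref{eqB}, it also holds throughout \eqref{eqUpper}. Therefore, for each $\eta>0$,
\begin{equation}\label{eqNo}
\Lim\delta^{-1}\int_{t_1\le1-\eta}\big|V(\1_{(\frac12,\frac12+\delta)\times\Sigma},\1_\Om)\big|^2d\gamma=0.
\end{equation}
In words, a thin layer outside $F$ is expanded only by translates of $\Om$ which lie on the other side of $F$.

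\section{The two layers at a facet}\label{secLayer}

\subsection{}
The functions
\[
W_1(x)=\Big(\frac{\sin\pi x}{\pi x}\Big)^2,\qquad W_2(x)=\frac\pi4\min\Big\{1,\frac1{(\pi x)^2}\Big\}
\]
are even and have integral $1$, and $W_1$ is positive definite. Put $\gamma_0=\gamma$. For $j=1,2$, let $\gamma_j$ be the vague $\Lim$ of the images of $\delta W_j(\delta\xi_j)\gamma_{j-1}$ under the map which deletes the coordinate $\xi_j$. These measures are translation-bounded.

For $z\in\R^j$ let $\Om(z)=\{y\in\R^{d-j}:(z,y)\in\Om\}$. We write $t=(\bar t,t')$ with $\bar t\in\R^j$, and denote the remaining frequency variables by $\xi'$.

\begin{lem}\label{lemFiber}
Let $j\in\{1,2\}$, and let $\psi$ be a step function on $\R^{d-j}$. Then for a.e.\ $z\in\R^j$,
\begin{equation}\label{eqFiber}
\int|V(\psi,\1_{\Om(z-\bar t)})(t',\xi')|^2\,d\gamma_j=\|\psi\|^2.
\end{equation}
\end{lem}

\begin{proof}
Equality \eqref{eqPar} is preserved when $\gamma$ is translated in frequency. Average the translates in the direction $\xi_1$ with the weight $\delta W_1(\delta\,\cdot)$. The vague $\Lim$ of these averages is $d\xi_1\otimes\gamma_1$, since the weight is asymptotically invariant under bounded shifts. For a step function $f$, the majorant $\Phi$ controls the tails uniformly, so \eqref{eqPar} passes to the limit. Repeating the argument in the direction $\xi_2$ gives the same conclusion for $d\xi_1d\xi_2\otimes\gamma_2$.

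Now take $f=\1_A\otimes\psi$, where $A\subset\R^j$ is a box, and apply Plancherel's theorem in $\xi_1,\dots,\xi_j$. This shows that the two sides of \eqref{eqFiber} have the same integral over $A$.
\end{proof}

\subsection{}
Let $\alpha$ and $\beta$ be the restrictions of $\gamma_1$ to $\{t_1=0\}$ and $\{t_1=1\}$, regarded as measures on $\R^{2(d-1)}$. We add a subscript to $Q$ to indicate the measure, and put $f=\1_\Sigma$.

\begin{lem}\label{lemLayer}
The measure $\alpha$ is even and positive definite. For each step function $\psi$ and each $|r|\le\frac12$,
\begin{equation}\label{eqBes}
Q_\alpha(\psi,\1_{\Om(r)})\le\|\psi\|^2,\qquad Q_\beta(\psi,\1_{\Om(r)})\le\|\psi\|^2.
\end{equation}
Moreover,
\begin{equation}\label{eqFull}
Q_\alpha(f,f)=Q_\beta(f,\check f)=|\Sigma|.
\end{equation}
\end{lem}

\begin{proof}
Evenness is inherited from $\gamma$. Given a compactly supported, continuous, positive definite function of $(t',\xi')$, multiply it by the positive definite function $(1-|t_1|/\eta)_+\,\delta W_1(\delta\xi_1)$ and integrate against $\gamma$. The result is non-negative, as one sees by truncating $\xi_1$ with triangle functions. Take $\Lim$, and then let $\eta\to0$. This shows that $\alpha$ is positive definite.

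The inequalities \eqref{eqBes} follow from \eqref{eqFiber} for a.e.\ $r$, and then for all $r$ by continuity.

For $\eta\le t_1\le1-\eta$ and small $\delta$, the transform in \eqref{eqNo} is a unimodular multiple of
\[
\frac{\sin\pi\delta\xi_1}{\pi\xi_1}\,V(f,\1_{\Om(\frac12-t_1)})(t',\xi'),
\]
up to an error bounded by $C\min(\delta^2,\Phi)$. So \eqref{eqNo} and \eqref{eqErr} imply that $V(f,\1_{\Om(\frac12-t_1)})=0$ for $\gamma_1$-a.e.\ point with $0<t_1<1$.

Now take $j=1$ and $\psi=f$ in \eqref{eqFiber}, and use dominated convergence. As $z\uparrow\frac12$, only the range $0\le t_1<1$ survives, and we obtain $Q_\alpha(f,f)=|\Sigma|$. As $z\downarrow\frac12$, only $0<t_1\le1$ survives. Since $\Om(-\frac12)=-\Sigma$, we obtain $Q_\beta(f,\check f)=|\Sigma|$.
\end{proof}

We will use the following elementary fact several times. If a Hermitian form $q$ satisfies $q(\psi,\psi)\le\|\psi\|^2$, with equality at $\psi_0$, then $q(\psi_0,\psi)=\dpr{\psi_0}{\psi}$ for all $\psi$. We refer to this as \emph{extremality} of $\psi_0$.

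\section{The facets are symmetric}\label{secFacet}

\begin{thm}\label{thmFacet}
The polytope $\Sigma$ is centrally symmetric.
\end{thm}

In this section $B$ and $Q$ refer to the measure $\beta$. By \eqref{eqR},
\begin{equation}\label{eqSym}
Q(\psi_1,\psi_2)=Q(\check\psi_2,\check\psi_1).
\end{equation}
So the form $\psi\mapsto Q(f,\psi)$ is bounded by $\|\psi\|^2$, and $\check f$ is extremal for it. In particular,
\begin{equation}\label{eqExt}
B(f,\check f;f,\psi)=0\quad\text{if $\psi$ vanishes on $-\Sigma$.}
\end{equation}

\subsection{}
Consider the odd function $s(v)=\delta(h_\Sigma(v)-h_\Sigma(-v))$. For $P=\Sigma$ or $P=-\Sigma$, move each facet of $P$ outward by the signed distance $s(v)$, where $v$ is its outer normal. Let $f_s$ and $f'_s$, respectively, be the indicators of the resulting polytopes. We define $f_{-s}$ and $f'_{-s}$ in the same way.

\begin{lem}\label{lemStat}
$Q(f_s,f'_s)=|\Sigma|+o(\delta)$.
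\end{lem}

\begin{proof}
Reflection carries $f'_s$ to $f_{-s}$ and $f_s$ to $f'_{-s}$. By \eqref{eqSym}, it is therefore enough to estimate the mean of $Q(f_s,f'_s)$ and $Q(f_{-s},f'_{-s})$.

Let $U'$ contain one of $\pm u$ for each facet normal $u$ of $\Sigma$. The polytope $P_t=\Sigma\cap(t-\Sigma)$ is an intersection of slabs, one for each $u\in U'$. Since $s$ is odd, passing to $f_s$ and $f'_s$ translates the slab perpendicular to $u$ by $s(u)u$.

Let $A_u$ be the Fourier transform of the surface measure on the facet of $P_t$ with normal $u$, minus that of the facet with normal $-u$. Absent facets contribute zero, and $A_u=0$ if $P_t$ has no interior. Then $|A_u|\le C\Phi_u$. With $V=V(f,\check f)$ and $\tau_u=\dpr{u}{\xi}$, we have
\[
V(f_{\pm s},f'_{\pm s})=V+\sum_{u\in U'}\hat\chi_{\pm s(u)}(\tau_u)A_u+O(\min(\delta^2,\Phi)).
\]

Square this expression, average over the two signs, and integrate. By \eqref{eqPhi} we may restrict to $|\xi|\le\delta^{-2}$. The error term and the products of terms with different $u$ contribute $o(\delta)$, by \eqref{eqErr} and \eqref{eqPhi}. The term $|V|^2$ contributes $|\Sigma|$. Since
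\[
\hat\chi_\sigma(\tau)+\hat\chi_{-\sigma}(\tau)=-2\pi i\tau\,|\hat\chi_\sigma(\tau)|^2,
\]
what remains for each $u$ is the integral of
\[
|\hat\chi_{s(u)}(\tau_u)|^2\,\Re\big[A_u\,\ol{(A_u+2\pi i\tau_uV)}\big].
\]
By \eqref{eqDiv} we have $A_u+2\pi i\tau_uV=-\sum_{v\ne u}\dpr{u}{v}A_v$. So the integrand is at most $C\delta^2\sum_{v\ne u}\Phi_u\Phi_v$ in modulus, and \eqref{eqPhi} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmFacet}}
By convexity, the section $\Om(\delta-\frac12)$ contains $(1-\delta)(-\Sigma)+\delta\Sigma$. Thus, in passing from $-\Sigma$ to this section, the facet with normal $v$ moves outward by a multiple of $\delta$ which is at least $s(v)$. The other facets of $\Om$ cut the section only within distance $O(\delta)$ of the faces of $-\Sigma$ of codimension two. Hence
\[
\1_{\Om(\delta-\frac12)}=f'_s+\sum_vE_v+\text{(negligible)},
\]
where $E_v$ is the indicator of a $v$-thin prism over the corresponding facet, starting at signed distance $s(v)$ and extending outward.

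Fix $v$ and let $a=s(v)v$. The differences $f_s-T_af$ and $f'_s-T_a\check f$ are sums of negligible functions and functions which are thin in directions not parallel to $v$. By Lemma \ref{lemLoc}, \eqref{eqT} and \eqref{eqExt},
\[
B(f_s,f'_s;f_s,E_v)=B(f,\check f;f,T_{-a}E_v)+o(\delta)=o(\delta).
\]
We expand the square and discard the non-negative term $Q(f_s,\sum E_v)$. Using \eqref{eqBes} and Lemma \ref{lemStat}, we obtain
\[
\|f_s\|^2\ge Q(f_s,\1_{\Om(\delta-\frac12)})\ge|\Sigma|+o(\delta).
\]
On the other hand,
\[
\|f_s\|^2=|\Sigma|+\delta\sum_G|G|\big(h_\Sigma(v_G)-h_\Sigma(-v_G)\big)+O(\delta^2).
\]
So equality holds in \eqref{eqMink}, and $\Sigma$ is centrally symmetric. \qed

\section{The belts}\label{secBelt}

By the Venkov--McMullen theorem, it remains to prove the following:

\begin{thm}\label{thmBelt}
Each belt of $\Om$ consists of $4$ or $6$ facets.
\end{thm}

\subsection{}
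Suppose that some belt has at least $8$ facets, and let $F$ be one of them. We may now choose the coordinates so that also $\Sigma=-\Sigma$, and so that the two facets of $\Sigma$ which belong to this belt are
\[
\{x_2=\tfrac12\}\times G\quad\text{and}\quad\{x_2=-\tfrac12\}\times(-G),\qquad G\subset\R^{d-2}.
\]
(If $d=2$, then $G$ is a point and $|G|=1$.) The projection $P$ of $\Om$ to the $(x_1,x_2)$-plane has at least $8$ sides.

In this section $B$ and $Q$ refer to $\alpha$. Since $\alpha$ is even, $Q$ is symmetric. ``Thin'' will mean thin in the direction $x_2$. An \emph{extra term} is a sum of negligible functions and functions which are thin in other directions. By Lemma \ref{lemLoc}, extra terms may be dropped, at a cost of $o(\delta)$, from any expression $B(\cdot,\cdot\,;\cdot,\cdot)$ in which another entry is thin.

Let $O_s$ be the indicator of $(\frac12,\frac12+s)\times G$, a thin layer outside $\Sigma$.

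\begin{lem}\label{lemOut}
As $s\to0$, we have $Q(O_s,f)=o(s)$ and $B(f,f;O_s,O_s)=o(s)$. The same holds for $\check O_s$.
\end{lem}

\begin{proof}
By convexity, the section $\Om(\frac12-\delta)$ contains $\Sigma$. Write its indicator as $f+E$. By \eqref{eqBes} and \eqref{eqFull}, the function $f$ is extremal for the form $\psi\mapsto Q(\psi,f)$, so
\begin{equation}\label{eqEig}
B(f,f;\psi,f)=\dpr{f}{\psi}.
\end{equation}
Hence $B(f,f;E,f)=0$, and by \eqref{eqR} also $B(f,f;f,E)=0$. The inequality $Q(f,f+E)\le|\Sigma|$ now gives
\[
V(f,E)=V(E,f)=0\quad\text{$\alpha$-a.e.}
\]
Thus $f$ is extremal for $\psi\mapsto Q(\psi,f+E)$ as well. Subtracting \eqref{eqEig} from the resulting identity, we get $B(f,f;\psi,E)=0$ for all step functions $\psi$.

Up to an extra term, $E=O_{c\delta}+\check O_{c'\delta}$ with constants $c,c'\ge0$. Here $c>0$, for otherwise $x_2\le\frac12$ on $\Om$, and $P$ would be a square. Put $s=c\delta$. Then
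\begin{align*}
0=B(E,f;O_s,f)&=Q(O_s,f)+B(\check O_{c'\delta},f;O_s,f)+o(s),\\
0=B(f,f;O_s,E)&=B(f,f;O_s,O_s)+B(f,f;O_s,\check O_{c'\delta})+o(s).
\end{align*}
In each line the second term on the right is zero. In the first line its two factors are supported in $t_2\le0$ and $t_2\ge0$, and in the second they are supported in $|t_2|\le1$ and $t_2\ge1$; each factor vanishes at the endpoints. The claim for $\check O_s$ follows by reflection.
\end{proof}

\subsection{}
Let $T$ be the translation by $\delta$ in the direction $x_2$. Put
\[
O=O_\delta,\qquad I=T\check O_\delta,\qquad f_1=Tf.
\]
Then $I$ is the indicator of the inner layer $(-\frac12,-\frac12+\delta)\times(-G)$, and $f_1=f+O-I$ up to an extra term.

\begin{lem}\label{lemIn}
$Q(I,I)\ge\delta|G|+o(\delta)$.
\end{lem}

\begin{proof}
By \eqref{eqT}, \eqref{eqEig} and Lemma \ref{lemOut},
\begin{equation}\label{eqShift}
Q(I,f_1)=o(\delta),\qquad B(f_1,f_1;I,I)=o(\delta),\qquad B(f_1,f_1;I,f_1)=0.
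\end{equation}

\emph{Step 1. We have $Q(O,I)=o(\delta)$.} The function $V(O,I)$ is supported in $|t_2-1|\le\delta$. It is bounded by $\min(\delta,|\xi_2|^{-1})\,|v|$, where $v=V(\1_G,\1_{-G})$ is evaluated at the remaining variables.

For $0<\sigma\le\delta$ put $L_\sigma=O_{\delta+\sigma}-O_\delta$. By Lemma \ref{lemOut}, $Q(L_\sigma,f)=o(\delta)$ uniformly in $\sigma$. If $|t_2-1|\le\delta$, then this layer lies within distance $3\delta$ above the lowest facet of the translated $\Sigma$. So for such $t_2$,
\[
|V(L_\sigma,f)|=\Big|\frac{\sin\pi\sigma\xi_2}{\pi\xi_2}\Big|\,|v|+O(\min(\delta^2,\Phi)).
\]
The average over $\sigma$ of the square of the quotient is at least a positive constant times $\min(\delta,|\xi_2|^{-1})^2$. This proves the claim.

\emph{Step 2.} Put $D=V(f,f)-V(f_1,f_1)$. Its norm in $L^2(\alpha)$ is $O(\sqrt\delta)$, by Lemma \ref{lemLoc}. By \eqref{eqEig},
\[
\delta|G|=B(f,f;I,f_1)+B(f,f;I,I)-B(f,f;I,O)+o(\delta).
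\]
By \eqref{eqShift}, the first term on the right equals $\int D\,\ol{V(I,f_1)}\,d\alpha=o(\delta)$. In the third term only $|t_2+1|\le\delta$ occurs. There $V(f,f)$ is the Fourier transform of a thin polytope, so its norm over this region is $O(\sqrt\delta)$. By Step 1, the third term is $o(\delta)$ too. Using \eqref{eqShift} once more, we obtain
\begin{equation}\label{eqD}
\int D\,\ol{V(I,I)}\,d\alpha=\delta|G|+o(\delta).
\end{equation}

\emph{Step 3.} Put $f_0=f-I$, so that $f_1=f_0+O$ up to an extra term. In \eqref{eqD} we may therefore replace $D$ by
\[
V(I,I)-V(O,O)+V(I,f_0)+V(f_0,I)-V(O,f_0)-V(f_0,O).
\]
By \eqref{eqShift}, Lemma \ref{lemOut} and Step 1, both $Q(I,f_0)$ and $Q(O,f_0)$ are $o(\delta)$. So the last four terms contribute $o(\delta)$, and
\[
Q(I,I)=\delta|G|+B(O,O;I,I)+o(\delta).
\]
Finally $B(O,O;I,I)\ge0$, since both $\alpha$ and the integrable function $V(O,O)\ol{V(I,I)}$ are positive definite.
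\end{proof}

\subsection{Proof of Theorem \ref{thmBelt}}
The point $p=(\frac12,-\frac12)$ is a vertex of $P$, and $\Om(p)=-G$. Define a finite measure $\omega$ on $\R^2$ by
\[
\omega(A)=\frac1{|G|}\int_{\bar t\in A}|V(\1_{-G},\1_{\Om(p-\bar t)})|^2\,d\gamma_2.
\]
The function $V(I,I)$ is supported in $|t_2|\le\delta$, and
\[
|V(I,I)|^2\le\frac4\pi\,\delta^2\,W_2(\delta\xi_2)\,|V(\1_{-G},\1_{-G})|^2.
\]
Hence Lemma \ref{lemIn} and the definition of $\gamma_2$ give
\begin{equation}\label{eqAtom}
\omega(\{0\})\ge\pi/4>1/2.
\end{equation}

Let $C(\bar t)$ be the tangent cone of $P+\bar t$ at $p$, taken to be empty if $p\notin P+\bar t$. There are only finitely many such cones. Apply \eqref{eqFiber} with $j=2$, $\psi=\1_{-G}$ and $z=p+\varepsilon y$, and let $\varepsilon\downarrow0$ through admissible values. The sections of a polytope depend continuously on the point of its projection. So dominated convergence gives
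\begin{equation}\label{eqLocal}
\omega\{\bar t:y\in C(\bar t)\}=1\quad\text{for a.e.\ }y\in\R^2.
\end{equation}

The remaining argument is a variant of the one used for belts in \cite{LM22}. Let $\theta$ be the angle of $P$ at $p$, and let $\theta_1,\theta_2$ be the angles at the two adjacent vertices. Let $r_1,r_2$ be the corresponding boundary rays of $C(0)$. Since $P$ is centrally symmetric and has at least $8$ sides, any three consecutive exterior angles add up to less than $\pi$. That is,
\begin{equation}\label{eqAngles}
\theta+\theta_1+\theta_2>2\pi.
\end{equation}

When $y$ leaves $C(0)$ across $r_i$, the mass in \eqref{eqLocal} does not change. By \eqref{eqAtom}, the cones which have $r_i$ as a boundary ray, and lie on its outer side, must therefore have total mass greater than $\frac12$. Each of them is a half-plane or a wedge of angle $\theta_i$, by the symmetry of $P$. So each contains the sector of angle $\theta_i$ adjacent to $r_i$ on the outer side.

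By convexity, no cone belongs to both families. By \eqref{eqAngles}, the two sectors overlap in an open set. On this set the mass in \eqref{eqLocal} exceeds $1$, a contradiction. \qed

\medskip
Theorems \ref{thmConst}, \ref{thmFacet} and \ref{thmBelt} show that $g$ is constant and that $\Om$ tiles. Since the factor $h$ was arbitrary throughout, Theorems \ref{thmA} and \ref{thmC} are proved.

\section{Remarks and open problems}\label{secOpen}

\subsection{}
Lemma \ref{lemMoment} holds for every compactly supported window. The first use of the polytope assumption is in separating the contributions of different boundary normals, by Lemma \ref{lemCone}. For a curved boundary, the intersections of $\partial\Om$ with its translates give rise to mixed terms which we have not been able to control.

\begin{problem}
Does Theorem \ref{thmA} hold when $\Om$ is an arbitrary convex body?
\end{problem}

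\subsection{}
Theorem \ref{thmConst} allows the window to have a non-constant phase, while Sections \ref{secLayer}--\ref{secBelt} do not.

\begin{problem}
Under the assumptions of Theorem \ref{thmConst}, must $\Om$ tile by translations?
\end{problem}

\end{document}
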